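\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\fL}{\mathfrak L}
\newcommand{\hZ}{\hat Z}
\newcommand{\cZ}{\check Z}
\newcommand{\hD}{\hat\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short construction of the universal invariant]
{On a short construction of the universal quantum invariant of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

Witten's Chern--Simons path integral \cite{W} predicts an invariant of closed oriented 3-manifolds for each compact Lie group and each level. At large level the trivial connection should contribute a series indexed by trivalent graphs. Each term is a weight depending only on the Lie algebra, times a number depending only on the manifold. This suggests a single invariant with values in trivalent graphs.

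Le, Murakami and Ohtsuki \cite{LMO} constructed such an invariant by surgery. They take a normalization $\cZ(L)$ of the Kontsevich integral of a framed link $L$ and turn its solid circles into dashed forests by a map $\iota_n$. Their main theorem says that, in degrees at most $n$,
\[
\Omega_n(M)=\iota_n(\cZ(U_+))^{-\sigma_+}\,\iota_n(\cZ(U_-))^{-\sigma_-}\,\iota_n(\cZ(L))
\]
depends only on the manifold $M$ obtained by surgery on $L$. The $\Omega_n(M)$ combine into a group-like series, now called the LMO invariant. The proof has three substantial steps. The forests are defined by explicit coefficients, and have to be shown to be cyclically symmetric and compatible with the STU relation. An induction in a quotient of the space of chord diagrams reduces the number of legs on a circle to $2n$. Finally, a formula for the change of $\cZ$ under a handle slide is imported from \cite{LM2}; see also \cite{LMMO}.

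In this paper we prove the same theorem, for every $n$ and every closed connected oriented 3-manifold, from two observations. The first is that $\iota_n$ has a closed formula. It replaces a circle with legs $x_1,\dots,x_m$ by the multilinear part of
\[
\delta_n(g)=\frac1{2^n\,n!}\pr{\log g}{\log g}^n,
\qquad g=e^{x_1}\cdots e^{x_m}.
\]
The symmetries and the STU relation can be read off from this formula. Moreover $\delta_n$ behaves as the delta function at the identity of a group:
\[
\delta_n(gh)\,\delta_n(h)\equiv\delta_n(g)\,\delta_n(h).
\]
This holds for any number of legs, so no reduction of legs is needed. The second observation is that a handle slide is a permutation of three strands. If the strands have holonomies $g_1,g_2,g_3$, then $\iota_n$ pairs them with $\delta_n(g_1g_3^{-1})\delta_n(g_2g_3^{-1})$. This product imposes the condition $g_1=g_2=g_3$, so it does not notice the permutation.

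In Section 1 we recall the Kontsevich integral of tangles and express a handle slide as a permutation. In Section 2 we define $\iota_n$, prove the delta function property, and check that our map is the one in \cite{LMO}. The main theorem is Theorem \ref{thm.main}. In Section 4 we treat the co-multiplication and assemble the universal invariant. The results we quote are the surgery theorems of Lickorish and Kirby, the Baker--Campbell--Hausdorff theorem, and the general facts on chord diagrams and the Kontsevich integral in Sections 1.1 and 1.2. We assume no statement from \cite{LMO} and no handle slide formula. We do not revisit the properties of the finished invariant listed in \cite[Section 5]{LMO}.

The accounts \cite{Oh,EV} follow the original route, and several parts of it have been shortened before. The \AA rhus integral \cite{A12} gives another construction, for rational homology spheres only. We take from it the ideas of reading diagrams through holonomies and of using Baker--Campbell--Hausdorff trees. The closest work to Section 2 is \cite{Le,A3}, where $\iota_n$ is described through the inverse of the Poincar\'e--Birkhoff--Witt isomorphism. In \cite{A3} it is interpreted as a translation invariant integral in negative dimension. That is the additive counterpart of our delta function property, but its proof goes through a version of the induction of \cite{LMO}. We need neither that induction nor the isomorphism. The closest work to Section 1 is the proof of the handle slide formula by Bar-Natan and Dancso \cite{BD}, which rests on the extension of the Kontsevich integral to knotted trivalent graphs \cite{MO} and on its unzip formula. Our closure of three strands is an unzipped theta graph and is inspired by that theory, but no invariant of graphs has to be constructed. From \cite{LMO} we keep the counting argument in Lemma \ref{lem.ideal}, the normalization by $U_\pm$, and the way in which invertibility and the universal series are deduced from the co-multiplication.

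\section{The Kontsevich integral and handle slides}

The aim of this section is Proposition \ref{prop.slide}. It obtains the values of $\cZ$ before and after a handle slide from one element, by numbering three strands in two ways.

\subsection{Chord diagrams}

A \emph{chord diagram} on a compact oriented 1-manifold $X$, drawn solid, is a uni-trivalent graph, drawn dashed. Its trivalent vertices are cyclically oriented, its univalent vertices (\emph{legs}) lie on $X$, and each of its components has a vertex. The \emph{degree} is half the number of vertices. Let $\cA(X)$ be the degree completion of the $\mathbb C$-span of chord diagrams modulo the usual AS, IHX and STU relations \cite{BN}. The space $\cA(\emptyset)$ is a commutative algebra under disjoint union, and $\cA_{\le n}$ denotes its quotient by the part of degree greater than $n$.

Let $C$ be a component of $X$ carrying $m$ legs of a diagram $D$. We obtain $S_C(D)$ by reversing $C$ and multiplying by $(-1)^m$. We obtain $\Delta_C(D)$ by doubling $C$ and summing over the $2^m$ ways of lifting these legs. The co-multiplication is $\hD(D)=\sum D'\otimes D''$, where the sum is over all ways of distributing the dashed components between $D'$ and $D''$. A nonzero element $a$ is \emph{group-like} if $\hD(a)=a\otimes a$.

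Diagrams on downward strands are multiplied by stacking, with the left factor on top. We write $t_{ij}=t_{ji}$ for a single chord between the strands $i$ and $j$, allowing $i=j$. An element of $\cA(\dn)$ inserted into a solid component can be moved past any leg \cite{BN}. In particular each $t_{ii}$ is central.

\subsection{The invariant of framed tangles}

Fix an even Drinfeld associator $\varphi(A,B)$ \cite[Proposition 5.4]{Dr} and put $\Phi=\varphi(t_{12},t_{23})$. The series $\log\varphi$ is a Lie series without linear terms, so
\begin{equation}\label{eq.phi}
\varphi(A,B)=1\quad\text{whenever }AB=BA.
\end{equation}
Define $\nu\in\cA(\dn)$ as the inverse of the element obtained from $\Phi$ by applying $S$ to the middle strand and joining the three strands into a zigzag.

A \emph{q-tangle} is a framed oriented tangle whose top and bottom end points are bracketed. Le and Murakami \cite{LM1,LM2} constructed an isotopy invariant $\hZ(T)\in\cA(T)$ of q-tangles with the following properties.
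\begin{enumerate}
\item[(Z1)] It respects stacking and juxtaposition, and is $1$ on identity tangles.
\item[(Z2)] Its value is $\exp(\pm t_{12}/2)$ on a crossing of two downward strands, $\Phi^{\pm1}$ on a change of bracketing of three downward strands, and $\nu^{1/2}$ on a cup or a cap with either orientation.
\item[(Z3)] Reversing a component $C$ changes $\hZ(T)$ to $S_C\hZ(T)$. Doubling $C$ along its framing, with each doubled end point bracketed as a pair, changes $\hZ(T)$ to $\Delta_C\hZ(T)$.
\end{enumerate}
The doubling formula is \cite[Theorem 4.2]{LM2}, and it is the reason for taking $\varphi$ even. Note that $S(\nu)=\nu$ by (Z2) and (Z3). On links $\hZ$ does not depend on the associator \cite{LM1}, so it is the invariant used in \cite{LMO}; its value on the $0$-framed unknot is $\nu$.

For any q-tangle $T$, let $\cZ(T)$ be $\hZ(T)$ with one copy of $\nu$ inserted into every component.

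\begin{lem}\label{lem.grouplike}
For every framed oriented link $L$, the element $\cZ(L)$ is group-like.
\end{lem}

\begin{proof}
The map $\hD$ commutes with $S_C$, $\Delta_C$, juxtaposition and the joining of solid ends. The elements $\exp(\pm t_{12}/2)$ and $\Phi^{\pm1}$ are exponentials of primitive elements, so they are group-like. Hence so are $\nu^{-1}$ and its powers $\nu^{1/2}$ and $\nu$. By (Z1)--(Z3), $\cZ(L)$ is built from these elements by those operations.
\end{proof}

\subsection{Closing three strands}

A \emph{$k$-strand tangle} is a framed oriented tangle consisting of $k$ arcs and any number of circles, where the $i$-th arc runs from the $i$-th top point to the $i$-th bottom point. We bracket both ends of a 3-strand tangle as $((\dn\dn)\dn)$.

For a 3-strand tangle $E$, define a link $\overline E$ as follows. Reverse the third strand, double it, and close the resulting four strands by two nested caps and two nested cups. Thus strand 1 is joined to the right copy of strand 3, and strand 2 to the left copy. For a chord diagram $D$ on $E$, define $\overline D$ by applying $S$ and $\Delta$ to the third strand and closing in the same way.

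\begin{lem}\label{lem.closure}
\begin{enumerate}
\item $\cZ(\overline E)=\overline{\cZ(E)}$.
\item $\overline{\Phi^{\pm1}D}=\overline D=\overline{D\,\Phi^{\pm1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Two nested caps are the double of one cap, so their value is $\Delta(\nu^{1/2})$. The same holds for the cups. By (Z1) and (Z3), $\hZ(\overline E)$ is therefore the closure of $\hZ(E)$ with $\nu$ inserted into strand 3. Passing to $\cZ(\overline E)$ inserts $\nu$ into strands 1 and 2 and into the circles of $E$.

(2) After closing, a leg at the very top of strand 3 becomes minus the sum of the same leg at the very top of strands 1 and 2. Hence $\overline{(t_{i1}+t_{i2}+t_{i3})D}=0$ for $i=1,2,3$. Solving these three equations gives $\overline{t_{12}D}=\overline{aD}$ and $\overline{t_{23}D}=\overline{bD}$ for every $D$, where
\[
a=\tfrac12(t_{33}-t_{11}-t_{22}),\qquad b=\tfrac12(t_{11}-t_{22}-t_{33}).
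\]
Since $a$ and $b$ are central, we can replace the letters of a word in $t_{12},t_{23}$ one at a time. So $\overline{\Phi^{\pm1}D}=\overline{\varphi(a,b)^{\pm1}D}=\overline D$ by \eqref{eq.phi}. The same argument applies at the bottom.
\end{proof}

\subsection{Kirby move II as a permutation of strands}

Kirby move II, the handle slide, replaces a component $K_1$ of a framed link by a band sum of $K_1$ with the framing push-off $K_2'$ of another component $K_2$.

\begin{prop}\label{prop.slide}
Let $L'$ be obtained from $L$ by a handle slide. For suitable orientations of $L$ and $L'$ there is a 2-strand tangle $T$ such that
\[
\cZ(L)=\overline{\cZ(T)\otimes\nu},\qquad
\cZ(L')=\overline{\nu\otimes\cZ(T)},
\]
where $\otimes$ denotes juxtaposition.
\end{prop}

\begin{figure}[htb]
\begin{tikzpicture}[scale=.85]
\foreach \s in {0,5}{
\draw (\s,0) -- (\s,1) arc (180:0:1.2) -- (\s+2.4,0) arc (0:-180:1.2);
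\draw (\s+.8,0) -- (\s+.8,1) arc (180:0:.4) -- (\s+1.6,0) arc (0:-180:.4);}
\draw[fill=white] (-.25,.1) rectangle (1.05,.9);
\node at (.4,.5) {$T$};
\draw[fill=white] (5.55,.1) rectangle (7.65,.9);
\node at (6.6,.5) {$T^{(2)}$};
\node at (1.2,-1.8) {$L=\overline{T\otimes\dn}$};
\node at (6.2,-1.8) {$L'=\overline{\dn\otimes T}$};
\end{tikzpicture}
\caption{A handle slide; $T^{(2)}$ is $T$ with its second strand doubled}
\label{fig.slide}
\end{figure}

\begin{proof}
Extend the band across the thin annulus between $K_2'$ and $K_2$, and take a ball neighbourhood of it. After an isotopy, this ball contains vertical blackboard framed arcs of $K_2,K_2',K_1$ from left to right, with the band lying flat between the last two. The complementary ball meets $L$ in a 2-strand tangle $T$, whose strand $i$ lies on $K_i$. Draw $T$ on the left. Then $L$ is the usual closure of $T$, with its return arcs passing through the first ball. That is, $L=\overline{T\otimes\dn}$.

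In this picture $K_2'$ runs along the left side of strand 2. The band sum cuts and reconnects the adjacent return arcs of $K_2'$ and $K_1$. When the two resulting arcs are pulled back, they become a cap and a cup joining strand 1 to the left copy of strand 2. Now move the return arc of $K_2$ to the left side of the picture, through the point at infinity of the projection sphere. This preserves the blackboard framing and shows that $L'=\overline{\dn\otimes T}$; see Figure \ref{fig.slide}.

With the bracketing $((\dn\dn)\dn)$ we have $\cZ(T\otimes\dn)=\cZ(T)\otimes\nu$, while $\cZ(\dn\otimes T)$ is the conjugate of $\nu\otimes\cZ(T)$ by $\Phi^{\pm1}$. Lemma \ref{lem.closure} gives both formulas.
\end{proof}

\section{Solid circles as delta functions}

In this section we define the maps $\iota_n$ and prove the one identity on which the invariance rests. Throughout, $n$ is a positive integer.

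\subsection{Forests and holonomies}

Given a finite set of variables, let $\fL$ be the completed free Lie algebra on them. By the Baker--Campbell--Hausdorff theorem, $\exp\fL$ is a group. We draw a Lie monomial as a rooted binary tree. Its vertices are oriented so that the STU relation reads as follows: consecutive legs in the order $x,y$, minus the same legs in the order $y,x$, equal the tree $[x,y]$ attached by its root.

Let $\cF$ be the span of vertex-oriented uni-trivalent forests with leaves labelled by the variables, modulo AS and IHX, completed by the number of leaves. It is a commutative algebra under disjoint union. Joining two roots gives a symmetric bilinear map $\pr{\cdot}{\cdot}:\fL\times\fL\to\cF$. It satisfies
\begin{equation}\label{eq.inv}
\pr{[u,v]}{w}=\pr{u}{[v,w]},
\end{equation}
because the two sides are the same tree. For $g\in\exp\fL$ and $k\ge0$ put
\[
q(g)=\tfrac12\pr{\log g}{\log g},\qquad \delta_k(g)=q(g)^k/k!.
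\]
By \eqref{eq.inv} each $\operatorname{ad}u$ is skew, so $e^{\operatorname{ad}u}$ preserves the pairing. Since also $\log g^{-1}=-\log g$, we have
\begin{equation}\label{eq.class}
\delta_k(hgh^{-1})=\delta_k(g)=\delta_k(g^{-1}).
\end{equation}

Now let $D$ be a chord diagram, and take its legs as the variables. If $x_1,\dots,x_m$ are the legs met in this order along a solid component $C$, the \emph{holonomy} of $C$ is $g_C=e^{x_1}\cdots e^{x_m}$. For a circle it is defined up to conjugation.

Call a forest \emph{multilinear} if every variable occurs in it exactly once. For $F\in\cF$ define $(D\mid F)_n\in\cA_{\le n}$ as follows. Keep only the multilinear terms of $F$. Erase the solid part of $D$ and glue each leg to the leaf bearing its name. Replace each dashed circle without vertices by the factor $-2n$, and discard the graphs of degree greater than $n$.

\subsection{The maps $\iota_n$}

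\begin{defn}\label{def.iota}
For a chord diagram $D$ on $l$ circles, put
\[
\iota_n(D)=\Bigl(D\Bigm|\prod_C\delta_n(g_C)\Bigr)_n ,
\]
where $C$ runs over the circles.
\end{defn}

\begin{prop}\label{prop.iota}
This defines a linear map $\iota_n:\cA(\coprod^lS^1)\to\cA_{\le n}$ which lowers degrees by $nl$. It is multiplicative under disjoint union, and $\iota_n\circ S_C=\iota_n$ for every circle $C$.
\end{prop}

\begin{proof}
By \eqref{eq.class} the starting points on the circles do not matter. The AS and IHX relations in $D$ survive the gluing. For STU, consider three diagrams in which one circle has holonomy $Ae^xe^yB$, $Ae^ye^xB$ and $Ae^zB$ respectively. Let $F(z)$ be the product $\prod_C\delta_n(g_C)$ for the third diagram. Up to terms with a repeated variable, the products for the first two are
\[
F(x+y+\tfrac12[x,y])\quad\text{and}\quad F(x+y-\tfrac12[x,y]).
\]
The terms which do not use the summand $\pm\frac12[x,y]$ cancel in the difference. A multilinear term which does use it contains no other $x$ or $y$, so it comes from the part of $F(z)$ linear in $z$. Hence the multilinear part of the difference is that of $F(z)$ with $[x,y]$ put in place of $z$. This is the STU relation.

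A forest with $nl$ trees and $m$ leaves has $m-2nl$ trivalent vertices. So the degree drops by $nl$, and $\iota_n$ extends to the completion. Multiplicativity is clear. Finally, $S_C$ reverses the order of the legs on $C$, and on multilinear terms its sign amounts to replacing each of these legs $x$ by $-x$. Thus it replaces $g_C$ by $g_C^{-1}$, and \eqref{eq.class} applies.
\end{proof}

For a set $B$ of legs on $C$, let $T_B$ be the part of $q(g_C)$ containing each variable of $B$ once and no other variable. It is a combination of trees. Expanding the power $q(g_C)^k$, we find that the part of $\delta_k(g_C)$ multilinear in the legs on $C$ is
\begin{equation}\label{eq.blocks}
\sum_{\{B_1,\dots,B_k\}}T_{B_1}\cdots T_{B_k},
\end{equation}
summed over the partitions of these legs into $k$ unordered nonempty blocks.

\subsection{The delta function property}

Let $I_n$ be the ideal of $\cF$ generated by the elements $\pr yy^n\pr yw$ with $y,w\in\fL$. We write $\equiv$ for congruence modulo $I_n$. The count in the next proof is the one used in \cite[Section 3.2]{LMO} to show that the relation $P_{n+1}$ is vacuous in low degrees.

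\begin{lem}\label{lem.ideal}
If $F\in I_n$, then $(D\mid F)_n=0$.
\end{lem}

\begin{proof}
Let $P(u_1,\dots,u_{2n+2})$ be the sum, over all pairings of the indices, of the product of $\pr{u_i}{u_j}$ over the pairs. Then
\[
P(y,\dots,y,w)=(2n+1)!!\,\pr yy^n\pr yw .
\]
By linearity it suffices to treat $F=P(u_1,\dots,u_{2n+2})F'$, where the $u_i$ are Lie monomials, $F'$ is a forest, and each variable occurs once in total. Glue $F'$ and the rooted trees $u_i$ to the dashed graph of $D$. We get a graph with $2n+2$ free ends, and $(D\mid F)_n$ is the sum over all ways of joining these ends in pairs. We may assume that the graph has at most $2n$ trivalent vertices, since otherwise every term is discarded.

Suppose that two free ends are the ends of one edge. Each pairing of the other $2n$ ends arises once with this edge closed into a circle, which has the value $-2n$. It arises $2n$ more times with the edge inserted, in either direction, into one of its $n$ pairs. The total is zero.

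Otherwise every free end is adjacent to a trivalent vertex, so two of them are adjacent to the same vertex. Exchanging these two ends permutes the pairings, and changes the sign by AS. Again the sum is zero.
\end{proof}

\begin{prop}\label{prop.delta}
Let $g,h\in\exp\fL$.
\begin{enumerate}
\item $\delta_k(g)\equiv0$ for $k>n$.
\item $\delta_n(gh)\,\delta_n(h)\equiv\delta_n(g)\,\delta_n(h)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), take $y=w=\log g$ in the definition of $I_n$. For (2), put $u=\log g$ and $y=\log h$. The difference $q(gh)-q(g)$ is a series of pairings of Lie monomials in $u$ and $y$, and each pairing contains $y$ at least once. Using \eqref{eq.inv} to isolate one occurrence of $y$ in each term, we get $q(gh)-q(g)=\pr yw$ for some $w\in\fL$. So $\pr yw$ divides $\delta_n(gh)-\delta_n(g)$, while $\delta_n(h)$ is a multiple of $\pr yy^n$.
\end{proof}

\subsection{Comparison with the original maps}

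This subsection is not used in the proof of invariance. It shows that our invariant is exactly that of \cite{LMO}. There a circle is replaced by the sum \eqref{eq.blocks} with $k=n$, the tree on a block $x_0,\dots,x_{m-1}$ being $0$ for $m=1$ and
\begin{equation}\label{eq.Tm}
T_m=\sum_{\tau\in\mathfrak S_{m-2}}
\frac{(-1)^{r(\tau)}}{(m-1)\binom{m-2}{r(\tau)}}
\bigl\langle[\cdots[[x_0,x_{\tau(1)}],x_{\tau(2)}],\cdots,x_{\tau(m-2)}],\,x_{m-1}\bigr\rangle
\end{equation}
for $m\ge2$. Here $r(\tau)$ is the number of descents of $\tau$. Dashed circles are then set equal to $-2n$ and degrees above $n$ are discarded, as in our definition. So the two maps agree by the following proposition. The coefficients computed in its proof are classical; they are those of the first Eulerian idempotent \cite[Chapter 3]{R}.

\begin{prop}\label{prop.same}
The multilinear part of $q(e^{x_0}\cdots e^{x_{m-1}})$ is $T_m$.
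\end{prop}

\begin{proof}
This is clear for $m=1$. For $m\ge2$ put $e^y=e^{x_0}\cdots e^{x_{m-2}}$ and $z=x_{m-1}$. The part of $\log(e^ye^z)$ linear in $z$ has the form $z+[y,w]$. So the part of $q(e^ye^z)$ linear in $z$ is $\pr y{z+[y,w]}=\pr yz$.

Now expand $y=\sum_{j\ge1}(-1)^{j-1}(e^y-1)^j/j$ in words. A multilinear word occurs in $(e^y-1)^j$ once for each way of cutting it into $j$ increasing pieces. If it has $r$ descents, we must cut at these, and may cut at any of the other $s=m-2-r$ gaps. Its coefficient in $y$ is therefore
\[
\sum_{i=0}^{s}\binom si\frac{(-1)^{r+i}}{r+i+1}
=(-1)^r\int_0^1t^r(1-t)^s\,dt
=\frac{(-1)^r}{(m-1)\binom{m-2}r}.
\]
By the Jacobi identity, the multilinear part of $y$ is a combination of the brackets in \eqref{eq.Tm}. The bracket indexed by $\tau$ contains just one word beginning with $x_0$, namely $x_0x_{\tau(1)}\cdots x_{\tau(m-2)}$, with coefficient $1$. This word has $r(\tau)$ descents, which gives \eqref{eq.Tm}.
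\end{proof}

\section{The invariants $\Omega_n(M)$}

We now combine the two preceding sections. We use the following form of the surgery theorems \cite{Li,K}. Every closed connected oriented 3-manifold is obtained by surgery on an unoriented framed link in $S^3$. Two such links give the same oriented manifold if and only if they are related by isotopies, handle slides and Kirby move I. The latter adds or removes a split unknot $U_\pm$ with framing $\pm1$.

\subsection{Orientations and Kirby move II}

\begin{lem}\label{lem.sym}
Let $D$ be a chord diagram on three downward strands and some circles. Then $\iota_n(\overline D)$ does not change when the three strands are renumbered.
\end{lem}

\begin{proof}
Let $g_1,g_2,g_3$ be the holonomies of the strands, and let $R=\prod_C\delta_n(g_C)$ be the product over the circles. We claim that
\begin{equation}\label{eq.three}
\iota_n(\overline D)=\bigl(D\bigm|\delta_n(g_1g_3^{-1})\,\delta_n(g_2g_3^{-1})\,R\bigr)_n .
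\end{equation}
Write $g_3^{-1}=e^{-x_m}\cdots e^{-x_1}$. For $J\subset\{1,\dots,m\}$ let $h_J$ be the product of the $e^{x_i}$ with $i\in J$, in decreasing order. In a multilinear term on the right, each $x_i$ comes from exactly one of the first two factors. Sorting the terms by the set $J$ of indices taken from the first factor, we see that the right side is
\[
(-1)^m\sum_J\bigl(D\bigm|\delta_n(g_1h_J)\,\delta_n(g_2h_{J^c})\,R\bigr)_n .
\]
The sign is that of $S$, and the sum is that of $\Delta$. In the summand $J$ of $\overline D$, the two new circles have holonomies $g_1h_J$ and $g_2h_{J^c}$. This proves \eqref{eq.three}.

The right side of \eqref{eq.three} is visibly symmetric in the indices $1,2$. Apply Proposition \ref{prop.delta}(2) with $g=g_1g_2^{-1}$ and $h=g_2g_3^{-1}$, and use $\delta_n(h)=\delta_n(h^{-1})$. This gives
\[
\delta_n(g_1g_3^{-1})\,\delta_n(g_2g_3^{-1})\equiv
\delta_n(g_1g_2^{-1})\,\delta_n(g_3g_2^{-1}).
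\]
By Lemma \ref{lem.ideal}, \eqref{eq.three} is also symmetric in $2,3$.
\end{proof}

\begin{prop}\label{prop.KII}
The element $\iota_n(\cZ(L))\in\cA_{\le n}$ is independent of the orientation of $L$ and is unchanged by handle slides.
\end{prop}

\begin{proof}
The first statement follows from (Z3), $S(\nu)=\nu$ and Proposition \ref{prop.iota}. For the second we may therefore use the orientations of Proposition \ref{prop.slide}. The elements $\cZ(T)\otimes\nu$ and $\nu\otimes\cZ(T)$ differ only in the numbering of the strands, so Lemma \ref{lem.sym} applies.
\end{proof}

\subsection{Normalization under Kirby move I}

The next lemma is proved in Section 4.1, independently of the present section.

\begin{lem}\label{lem.unit}
The degree zero part of $\iota_n(\cZ(U_\pm))$ is $(\mp1)^n$. In particular $\iota_n(\cZ(U_\pm))$ is invertible in $\cA_{\le n}$.
\end{lem}

\begin{thm}[Le--Murakami--Ohtsuki]\label{thm.main}
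Let $M$ be obtained by surgery on a framed oriented link $L\subset S^3$ whose linking matrix has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. For every $n\ge1$, the element
\[
\Omega_n(M)=\iota_n(\cZ(U_+))^{-\sigma_+}\,\iota_n(\cZ(U_-))^{-\sigma_-}\,\iota_n(\cZ(L))\in\cA_{\le n}
\]
depends only on the oriented manifold $M$.
\end{thm}

\begin{proof}
A change of orientation or a handle slide replaces the linking matrix by a congruent one, so it preserves $\sigma_\pm$. It preserves $\iota_n(\cZ(L))$ by Proposition \ref{prop.KII}. Adding a split $U_\pm$ raises $\sigma_\pm$ by one, and multiplies $\iota_n(\cZ(L))$ by $\iota_n(\cZ(U_\pm))$ because of (Z1) and Proposition \ref{prop.iota}. Kirby's theorem completes the proof.
\end{proof}

\section{The universal invariant}

In this section we compare the maps $\iota_n$ for different $n$. This proves Lemma \ref{lem.unit} and lets us collect the $\Omega_n(M)$ into one series. We write $a^{(d)}$ for the degree $d$ part of $a$, and $\e(a)=a^{(0)}$.

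\subsection{Compatibility with the co-multiplication}

Let $n=n_1+n_2$ with $n_1,n_2\ge1$. Then $\hD$ induces an algebra homomorphism $\hD_{n_1,n_2}:\cA_{\le n}\to\cA_{\le n_1}\otimes\cA_{\le n_2}$.

\begin{lem}\label{lem.coprod}
We have $\hD_{n_1,n_2}\circ\iota_n=(\iota_{n_1}\otimes\iota_{n_2})\circ\hD$. Consequently
\begin{equation}\label{eq.split}
\hD_{n_1,n_2}\,\iota_n(\cZ(L))=\iota_{n_1}(\cZ(L))\otimes\iota_{n_2}(\cZ(L)).
\end{equation}
\end{lem}

\begin{proof}
Expand $\iota_n(D)$ by \eqref{eq.blocks}. Applying $\hD$ means colouring each component of the glued graph by $1$ or $2$. We may colour the circles without vertices as well, giving a circle of colour $i$ the value $-2n_i$, because $-2n=-2n_1-2n_2$. Trees are connected. So such a colouring is the same as a colouring of the dashed components of $D$ in which every block has a single colour. If $k_C$ denotes the number of blocks of colour $1$ on $C$, we obtain
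\[
\hD_{n_1,n_2}\iota_n(D)=\sum_{D',D''}\ \sum_{(k_C)}
\Bigl(D'\Bigm|\prod_C\delta_{k_C}(g'_C)\Bigr)_{n_1}\otimes
\Bigl(D''\Bigm|\prod_C\delta_{n-k_C}(g''_C)\Bigr)_{n_2}.
\]
Here $\hD(D)=\sum D'\otimes D''$, and $g'_C,g''_C$ are the holonomies in $D',D''$. By Proposition \ref{prop.delta}(1) and Lemma \ref{lem.ideal}, a term vanishes if $k_C>n_1$ or $n-k_C>n_2$ for some $C$. Only the terms with all $k_C=n_1$ remain, and their sum is $(\iota_{n_1}\otimes\iota_{n_2})\hD(D)$. Formula \eqref{eq.split} follows by Lemma \ref{lem.grouplike}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.unit}]
Applying $\e\otimes\e$ to \eqref{eq.split} reduces the claim to $n=1$. In that case only the degree one part of $\cZ(U_\pm)$ contributes. Draw $U_\pm$ with one crossing. Since $\Phi$ and $\nu$ have no terms of degree one, this part is $\pm\frac12$ times a single chord. The multilinear part of $q(e^xe^y)$ is the edge $\pr xy$, which closes the chord into a circle. The result is $\pm\frac12\cdot(-2)=\mp1$.
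\end{proof}

\subsection{The series $\Omega(M)$ and its logarithm}

\begin{defn}
Put $\Omega(M)=1+\sum_{n\ge1}\Omega_n(M)^{(n)}\in\cA(\emptyset)$ and $\omega(M)=\log\Omega(M)$.
\end{defn}

By Proposition \ref{prop.same}, $\omega(M)$ is the universal quantum invariant of \cite{LMO}.

\begin{prop}\label{prop.Omega}
We have $\hD_{n_1,n_2}\Omega_{n_1+n_2}(M)=\Omega_{n_1}(M)\otimes\Omega_{n_2}(M)$. The series $\Omega(M)$ is group-like, and $\omega(M)$ is a series of connected graphs.
\end{prop}

\begin{proof}
The formula follows from \eqref{eq.split} for $L$ and $U_\pm$, since $\hD_{n_1,n_2}$ is an algebra homomorphism. Its part of bidegree $(n_1,n_2)$ is the part of that bidegree of $\hD\Omega(M)=\Omega(M)\otimes\Omega(M)$. In bidegrees $(d,0)$ and $(0,d)$ this equation holds because $\Omega(M)^{(0)}=1$. So $\Omega(M)$ is group-like and $\omega(M)$ is primitive. Now $\cA(\emptyset)$ is the completed symmetric algebra on the space of nonempty connected graphs, and these graphs are primitive. Hence its primitive elements are exactly the series of connected graphs.
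\end{proof}

Finally we check that passing from the $\Omega_n(M)$ to $\Omega(M)$ loses at most the order of the first homology group. Let $h(M)$ be $|H_1(M;\mathbb Z)|$ if this is finite, and $0$ otherwise.

\begin{prop}
For $0\le d<n$ we have $\Omega_n(M)^{(d)}=h(M)^{n-d}\,\Omega(M)^{(d)}$.
\end{prop}

\begin{proof}
Apply $\e\otimes1$ to Proposition \ref{prop.Omega} with $n_1=1$. This shows that, for $n\ge2$, the image of $\Omega_n(M)$ in $\cA_{\le n-1}$ is $\e(\Omega_1(M))\,\Omega_{n-1}(M)$. So it suffices to prove $\e(\Omega_1(M))=h(M)$.

Let $\Lambda=(\lambda_{ij})$ be the linking matrix of $L$. The map $\e\iota_1$ kills diagrams with a trivalent vertex. Modulo such diagrams legs commute, $\Phi$ and $\nu$ become $1$, and the crossings give
\[
\cZ(L)=\exp\Bigl(\tfrac12\sum_i\lambda_{ii}t_{ii}+\sum_{i<j}\lambda_{ij}t_{ij}\Bigr).
\]
Only the monomials with two legs on every circle survive $\e\iota_1$. The chords of such a monomial arrange the solid circles into disjoint cycles, and each cycle contributes a factor $-2$. A cycle of length one or two has coefficient $\lambda_{ii}/2$ or $\lambda_{ij}^2/2$. A longer cycle has the product of its $\lambda_{ij}$ as coefficient, and has two orientations. Hence, with $c(\pi)$ the number of cycles of a permutation $\pi$,
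\[
\e\iota_1(\cZ(L))=\sum_\pi(-1)^{c(\pi)}\prod_i\lambda_{i\pi(i)}=\det(-\Lambda).
\]
By Lemma \ref{lem.unit}, $\e(\Omega_1(M))=(-1)^{\sigma_+}\det(-\Lambda)=|\det\Lambda|$. This equals $h(M)$ because $\Lambda$ presents $H_1(M;\mathbb Z)$.
\end{proof}

\end{document}
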